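\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\textbf{Remark}}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\WW}{\mathscr W}
\newcommand{\HH}{\mathscr H}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\def\Xint#1{\mathchoice
   {\XXint\displaystyle\textstyle{#1}}%
   {\XXint\textstyle\scriptstyle{#1}}%
   {\XXint\scriptstyle\scriptscriptstyle{#1}}%
   {\XXint\scriptscriptstyle\scriptscriptstyle{#1}}%
   \!\int}
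\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}
     \vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\avgint{\Xint-}

\begin{document}

\title[Matrix weights, double mollification, and $H=W$]
{Matrix $\A_p$ weights, double mollification, and $H=W$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Cruz-Uribe, Moen and Rodney that
smooth functions are dense in the degenerate Sobolev space defined by a
matrix $\A_p$ weight, for $1\leq p<\infty$ and on any domain. The matrix
$\A_p$ condition is a double average, and if a function is mollified twice,
the required estimate follows from Jensen's and H\"older's inequalities.
No result from the theory of scalar or matrix weights is used.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:introduction}

In this paper we give an elementary proof of the $H=W$ theorem for matrix
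weighted Sobolev spaces. The unweighted theorem, that smooth functions are
dense in the Sobolev space of an arbitrary open set, is due to Meyers and
Serrin~\cite{MS}. Matrix $\A_p$ weights originate in the work of Nazarov,
Treil and Volberg~\cite{NT,TV,V} on the Hilbert transform. Motivated by
degenerate elliptic equations, Cruz-Uribe, Moen and Rodney~\cite{CMR}
brought the two subjects together. They considered the space
$\WW^{1,p}_W(\Omega)$ with norm
\[
\Big(\int_\Omega |f|^p v\,dx\Big)^{1/p}
+\Big(\int_\Omega |W^{1/p}\nabla f|^p\,dx\Big)^{1/p},
\]
where $v$ is the operator norm of $W$. Their main
result~\cite[Theorem~5.3]{CMR}, which is Theorem~\ref{thm:H=W} below, says
that smooth functions are dense in this space if $1\leq p<\infty$ and
$W\in\A_p$.

The partition of unity of Meyers and Serrin reduces the problem to the
convergence of mollifiers, and this is where the work lies. In~\cite{CMR}
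it has three parts.
\begin{enumerate}
\item Convolutions are bounded on the matrix weighted space $L^p_W$ in
stages. First come averages over disjoint cubes; then characteristic
functions of cubes and balls, by sorting the triples of a grid into $3^n$
families; then radially decreasing kernels, by approximation with step
functions \cite[Proposition~4.7, Lemma~4.8, Theorem~4.9]{CMR}.
\item Smooth functions are shown to be dense in $L^p_W$, starting from a
measurable diagonalization of $W$
\cite[Lemma~3.1, Propositions~3.6 and~3.7]{CMR}.
\item For the first term of the norm, $v$ is shown to be a scalar $A_p$
weight \cite[Lemma~4.5]{CMR}, by a result of Goldberg~\cite{G} if $p>1$ and
by a separate argument if $p=1$. The scalar convergence theorem
\cite[Theorem~2.1.4]{Tu} is then quoted.
\end{enumerate}
Cruz-Uribe, Isralowitz and Moen~\cite[Corollary~6.1]{CIM} extended the first
part to pairs of weights by the same method. Cruz-Uribe and
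Penrod~\cite{CP} extended the whole theorem to variable exponents. Theirs is
the only other proof we know, and it retains all three parts.

We keep the partition of unity and dispense with these preparations. The
starting point is that a single family of mollifiers is enough, so we may
choose one that fits the hypothesis. The matrix $\A_p$ condition averages
two variables $x$ and $y$ independently over the same cube. The kernel
$\phi_t(x-y)$ does not have this form, since the range of $y$ moves with
$x$. But if we mollify twice, the kernel becomes
\[
\int_{\R^n}\phi_t(x-z)\,\phi_t(z-y)\,dz,
\]
and for each $z$ the variables $x$ and $y$ do range independently over one
cube. This replaces (1) by a single chain of inequalities, with a constant
that does not depend on the dimension. We avoid (2) because mollifications
of bounded functions already converge, by dominated convergence. We avoid
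(3) because the norm of $f$ in $L^p(v)$ equals the norm in $L^p_W$ of $f$
times the identity matrix, so that one estimate serves for both $f$ and
$\nabla f$.

The paper has three further sections. Section~\ref{section:matrix} contains
only definitions. In Section~\ref{section:mollify} we show that double
mollifications converge in $L^p_W$. In Section~\ref{section:H=W} we deduce
the theorem and then record two variations. We take for granted only
Lebesgue integration, the elementary unweighted properties of mollifiers and
weak derivatives, and the existence of smooth partitions of unity.

Our conventions are these. The set $\Omega\subset\R^n$ is open, but need not
be bounded or connected, and $1\leq p<\infty$. Cubes are closed, with sides
parallel to the axes, and $\avgint_Q=|Q|^{-1}\int_Q$. For a matrix $A$, $|A|$
is the operator norm; vectors are regarded as matrices with one column, so
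for them $|\cdot|$ is Euclidean length. The $n\times n$ identity matrix is
$I$. Functions with compact support in $\Omega$ are extended by zero
to~$\R^n$.

\section{Matrix weights}
\label{section:matrix}

A matrix weight will be a measurable function $W$ on $\Omega$ whose values
are symmetric $n\times n$ matrices, positive definite a.e., such that
$v=|W|\in L^1_\loc(\Omega)$. We always write $V=W^{1/p}$, so that $|V|^p=v$.

Let $F$ be a measurable function whose values are $n\times m$ matrices; only
$m=1$ and $m=n$ will occur. We say that $F\in L^p_W(\Omega)$ if
\[
\|F\|_{L^p_W}=\Big(\int_\Omega |V(x)F(x)|^p\,dx\Big)^{1/p}<\infty.
\]
If $f$ is a scalar function, then $|V(fI)|^p=|f|^pv$, and therefore
\begin{equation}\label{eqn:identity}
\|f\|_{L^p(v)}=\Big(\int_\Omega |f|^pv\,dx\Big)^{1/p}=\|fI\|_{L^p_W}.
\end{equation}

As in~\cite{CMR}, we use the form of the matrix $\A_p$ condition given by
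Roudenko~\cite{R} for $p>1$ and by Frazier and Roudenko~\cite{FR} for $p=1$.

\begin{definition}\label{defn:Ap}
A matrix weight $W$ belongs to $\A_p$ if $[W]_{\A_p}<\infty$. Here, for
$p>1$ and $p'=p/(p-1)$,
\[
[W]_{\A_p}=\sup_{Q}\avgint_Q
\Big(\avgint_Q |V(x)V^{-1}(y)|^{p'}\,dy\Big)^{p/p'}dx,
\]
while for $p=1$,
\[
[W]_{\A_1}=\sup_{Q}\,\esssup_{y\in Q}\avgint_Q |V(x)V^{-1}(y)|\,dx.
\]
Both suprema run over the cubes $Q\subset\Omega$.
\end{definition}

\begin{remark}
In~\cite{CMR} the condition is imposed on $Q\cap\Omega$ for every cube $Q$,
and by convention it also holds on a larger domain. Thus every weight
allowed there satisfies Definition~\ref{defn:Ap}.
\end{remark}

\section{Double mollification}
\label{section:mollify}

The $\A_p$ condition enters only through the following inequality for a
single cube. This computation is known: it is part of the proof
of~\cite[Proposition~4.7]{CMR}.

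\begin{lemma}\label{lemma:cube}
If $W\in\A_p$ and $F\in L^p_W(\Omega)$, then for every cube $Q\subset\Omega$,
\[
\avgint_Q\Big(\avgint_Q |V(x)F(y)|\,dy\Big)^p dx
\leq [W]_{\A_p}\avgint_Q |V(y)F(y)|^p\,dy.
\]
\end{lemma}

\begin{proof}
We have $|V(x)F(y)|\leq |V(x)V^{-1}(y)|\,|V(y)F(y)|$. If $p=1$, average this
first in $x$ and then in $y$. If $p>1$, H\"older's inequality gives
\[
\Big(\avgint_Q |V(x)F(y)|\,dy\Big)^p
\leq\Big(\avgint_Q |V(x)V^{-1}(y)|^{p'}dy\Big)^{p/p'}\avgint_Q |VF|^p\,dy,
\]
and we average in $x$.
\end{proof}

Fix a smooth function $\phi$ supported in $[-\frac12,\frac12]^n$ with
$0\leq\phi\leq2$ and $\int\phi\,dx=1$. For $t>0$ let
$\phi_t(x)=t^{-n}\phi(x/t)$, and define
\[
S_tF=\phi_t*\phi_t*F.
\]
This is ordinary mollification with the kernel $\phi*\phi$. Hence, if $F$ is
integrable and vanishes outside a compact set $K$, then $S_tF$ is smooth and
is supported within distance $t\sqrt n$ of $K$. Moreover,
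$\|S_tF\|_\infty\leq\|F\|_\infty$, and $S_tF\to F$ as $t\to0$ at each
Lebesgue point of $F$, and so almost everywhere.

\begin{prop}\label{prop:mollify}
Let $W\in\A_p$, and suppose that $F\in L^p_W(\Omega)$ is integrable and
vanishes outside a compact set $K\subset\Omega$. Then for
$0<t\sqrt n<\dist(K,\R^n\setminus\Omega)$,
\begin{equation}\label{eqn:bound}
\|S_tF\|_{L^p_W}^p\leq 2^{p+1}[W]_{\A_p}\|F\|_{L^p_W}^p.
\end{equation}
Furthermore, $\|S_tF-F\|_{L^p_W}\to0$ as $t\to0$.
\end{prop}

\begin{proof}
Let $Q_z$ be the cube with center $z$ and side length $t$, and let $Z$ be
the set of $z$ such that $Q_z$ meets $K$. Then $Q_z\subset\Omega$ for
$z\in Z$, and $\phi_t*F$ vanishes outside $Z$. Both $\phi_t(\cdot-z)$ and
$\phi_t(z-\cdot)$ are at most $2|Q_z|^{-1}\chi_{Q_z}$. We apply, in turn,
Jensen's inequality for the probability measure $\phi_t(x-z)\,dz$, these two
bounds, and Lemma~\ref{lemma:cube}:
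\begin{align*}
\int_\Omega |V(x)S_tF(x)|^p\,dx
&\leq\int_Z\int_\Omega \phi_t(x-z)\,|V(x)(\phi_t*F)(z)|^p\,dx\,dz\\
&\leq 2^{p+1}\int_Z\,\avgint_{Q_z}
  \Big(\avgint_{Q_z}|V(x)F(y)|\,dy\Big)^p dx\,dz\\
&\leq 2^{p+1}[W]_{\A_p}\int_Z\,\avgint_{Q_z}|V(y)F(y)|^p\,dy\,dz.
\end{align*}
For each $y$ the set $\{z:y\in Q_z\}$ has measure $t^n=|Q_z|$, so
integrating first in $z$ gives~\eqref{eqn:bound}.

Now fix $N>0$ and let $G=F\chi_{\{|F|\leq N\}}$. The functions
$|V(S_tG-G)|^p$ tend to $0$ a.e. They are at most $(2N)^pv$, and for small
$t$ they vanish outside a fixed compact subset of $\Omega$. Since
$v\in L^1_\loc(\Omega)$, dominated convergence gives
$\|S_tG-G\|_{L^p_W}\to0$. Applying~\eqref{eqn:bound} to $F-G$, we obtain
\[
\limsup_{t\to0}\|S_tF-F\|_{L^p_W}
\leq\big(1+4[W]_{\A_p}^{1/p}\big)\,\|F\chi_{\{|F|>N\}}\|_{L^p_W}.
\]
As $N\to\infty$ the right-hand side tends to $0$, because $|VF|^p$ is
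integrable.
\end{proof}

\begin{remark}
If $\phi$ is replaced by the characteristic function of the unit cube, then
$S_t$ becomes the mean, over all translates of a grid of mesh $t$, of the
operator that averages on each cube of the grid. The proof
of~\eqref{eqn:bound} is therefore a smooth, single scale instance of the
familiar device of averaging over translated grids; see Garnett and
Jones~\cite{GJ}.
\end{remark}

\section{The $H=W$ theorem}
\label{section:H=W}

Following~\cite{CMR}, let $\WW^{1,p}_W(\Omega)$ consist of the locally
integrable functions $f$ on $\Omega$ that have a locally integrable weak
gradient and satisfy
\[
\|f\|_{\WW^{1,p}_W}=\|f\|_{L^p(v)}+\|\nabla f\|_{L^p_W}<\infty.
\]
The closure in this space of its $C^\infty(\Omega)$ elements is denoted by
$\HH^{1,p}_W(\Omega)$.

\begin{theorem}[Cruz-Uribe, Moen and Rodney]\label{thm:H=W}
For every open set $\Omega\subset\R^n$, every $1\leq p<\infty$ and every
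$W\in\A_p$,
\[
\HH^{1,p}_W(\Omega)=\WW^{1,p}_W(\Omega).
\]
\end{theorem}

\begin{proof}
Suppose first that $u\in\WW^{1,p}_W(\Omega)$ has compact support in
$\Omega$. Then $u$ and $\nabla u$ are integrable, and
$\nabla S_tu=S_t\nabla u$. By~\eqref{eqn:identity} and
Proposition~\ref{prop:mollify}, applied to $uI$ and to $\nabla u$, as
$t\to0$ we have
\begin{equation}\label{eqn:local}
\|S_tu-u\|_{\WW^{1,p}_W}
=\|S_t(uI)-uI\|_{L^p_W}+\|S_t\nabla u-\nabla u\|_{L^p_W}\to0.
\end{equation}

The rest is the argument of Meyers and Serrin~\cite{MS}. Let
$f\in\WW^{1,p}_W(\Omega)$ and $\epsilon>0$. Take a locally finite cover of
$\Omega$ by open sets $U_j\Subset\Omega$, $j\geq1$, and a partition of unity
$\psi_j\in C_c^\infty(U_j)$, $0\leq\psi_j\leq1$. The function $u_j=\psi_jf$
lies in $\WW^{1,p}_W(\Omega)$, since $|u_j|\leq|f|$ and, by the product rule,
\begin{equation}\label{eqn:product}
|V\nabla u_j|\leq|V\nabla f|+|\nabla\psi_j|\,|f|\,v^{1/p}.
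\end{equation}
By~\eqref{eqn:local} we can choose $t_j$ so small that $g_j=S_{t_j}u_j$
belongs to $C_c^\infty(U_j)$ and
$\|g_j-u_j\|_{\WW^{1,p}_W}<2^{-j}\epsilon$. The sums $g=\sum g_j$ and
$f=\sum u_j$ are locally finite. Hence $g\in C^\infty(\Omega)$, both sums
may be differentiated term by term, and by Minkowski's inequality
\[
\|g-f\|_{\WW^{1,p}_W}\leq\sum_{j=1}^\infty\|g_j-u_j\|_{\WW^{1,p}_W}<\epsilon.
\]
In particular $g\in\WW^{1,p}_W(\Omega)$, and we conclude that
$f\in\HH^{1,p}_W(\Omega)$. The opposite inclusion is part of the definition.
\end{proof}

\begin{remark}
The use of $uI$ is related to Goldberg's proof that $v\in A_p$
\cite[Corollaries~2.2 and~2.3]{G}, which tests the matrix condition on
scalar multiples of fixed vectors. We make this kind of substitution in the
convergence theorem itself, so the scalar theory is never needed.
\end{remark}

This completes the proof of the main result. We close with two variations,
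the first of which is~\cite[Corollary~5.5]{CMR}.

\begin{corollary}
When $\Omega=\R^n$ and $W\in\A_p$, every $f\in\WW^{1,p}_W(\R^n)$ is a limit
in norm of functions in $C_c^\infty(\R^n)$.
\end{corollary}

\begin{proof}
Let $\eta\in C_c^\infty(\R^n)$ equal $1$ near the origin, and put
$\eta_k(x)=\eta(x/k)$. Then $\|f-\eta_kf\|_{\WW^{1,p}_W}$ is at most
\[
\|(1-\eta_k)f\|_{L^p(v)}+\|(1-\eta_k)\nabla f\|_{L^p_W}
+k^{-1}\|\nabla\eta\|_\infty\|f\|_{L^p(v)},
\]
which tends to $0$ as $k\to\infty$ by dominated convergence. Now
apply~\eqref{eqn:local} to $u=\eta_kf$.
\end{proof}

The second variation shows that the $\A_p$ condition is only needed locally,
and that $v$ can be replaced by any scalar weight. It uses the standard
reduction to bounded functions; compare~\cite{To}.

\begin{theorem}
Let $W$ be a matrix weight that satisfies the $\A_p$ condition on some
neighborhood of each point of $\Omega$, and let
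$0\leq\sigma\in L^1_\loc(\Omega)$. Suppose that $f$ and its weak gradient are
locally integrable, $f\in L^p(\sigma)$ and $\nabla f\in L^p_W(\Omega)$. Then
for each $\epsilon>0$ there is $g\in C^\infty(\Omega)$ with
\[
\|f-g\|_{L^p(\sigma)}+\|\nabla f-\nabla g\|_{L^p_W}<\epsilon.
\]
\end{theorem}

\begin{proof}
The truncation $f_N=\max(-N,\min(f,N))$ has weak gradient
$\chi_{\{|f|<N\}}\nabla f$ \cite[Section~7.4]{GT}. By dominated convergence,
$f_N\to f$ in $L^p(\sigma)$ and $\nabla f_N\to\nabla f$ in $L^p_W(\Omega)$,
so we may assume that $f$ is bounded.

Define $u_j=\psi_jf$ as in the proof of Theorem~\ref{thm:H=W}, using a cover
so fine that $W\in\A_p$ on each $U_j$. Since $f\nabla\psi_j$ is bounded and
has compact support, \eqref{eqn:product} shows that
$\nabla u_j\in L^p_W(\Omega)$. Proposition~\ref{prop:mollify}, with $U_j$ in
place of $\Omega$, gives $\nabla S_tu_j\to\nabla u_j$ in $L^p_W(\Omega)$.
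Since $u_j$ is bounded and has compact support, $S_tu_j\to u_j$ in
$L^p(\sigma)$ by dominated convergence. These two limits take the place
of~\eqref{eqn:local}, and we choose $t_j$ and sum over $j$ as before.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CIM}
D.~Cruz-Uribe, J.~Isralowitz and K.~Moen,
\emph{Two weight bump conditions for matrix weights},
Integral Equations Operator Theory \textbf{90} (2018); arXiv:1710.03397.

\bibitem{CMR}
D.~Cruz-Uribe, K.~Moen and S.~Rodney,
\emph{Matrix $\A_p$ weights, degenerate Sobolev spaces, and mappings of
finite distortion},
J. Geom. Anal. \textbf{26} (2016), 2797--2830. Results are numbered as in
arXiv:1505.00699.

\bibitem{CP}
D.~Cruz-Uribe and M.~Penrod,
\emph{Convolution operators in matrix weighted, variable Lebesgue spaces},
arXiv:2308.03912.

\bibitem{FR}
M.~Frazier and S.~Roudenko,
\emph{Matrix-weighted Besov spaces and conditions of $A_p$ type for
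$0<p\leq1$},
Indiana Univ. Math. J. \textbf{53} (2004), 1225--1254.

\bibitem{GJ}
J.~B. Garnett and P.~W. Jones,
\emph{BMO from dyadic BMO},
Pacific J. Math. \textbf{99} (1982), 351--371.

\bibitem{GT}
D.~Gilbarg and N.~S. Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order},
Classics in Mathematics, Springer, Berlin, 2001.

\bibitem{G}
M.~Goldberg,
\emph{Matrix $A_p$ weights via maximal functions},
Pacific J. Math. \textbf{211} (2003), 201--220.

\bibitem{MS}
N.~G. Meyers and J.~Serrin,
\emph{$H=W$},
Proc. Nat. Acad. Sci. U.S.A. \textbf{51} (1964), 1055--1056.

\bibitem{NT}
F.~Nazarov and S.~Treil,
\emph{The hunt for a Bellman function: applications to estimates for
singular integral operators and to other classical problems of harmonic
analysis},
Algebra i Analiz \textbf{8} (1996), no.~5, 32--162.

\bibitem{R}
S.~Roudenko,
\emph{Matrix-weighted Besov spaces},
Trans. Amer. Math. Soc. \textbf{355} (2003), 273--314.

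\bibitem{To}
J.~M. T\"olle,
\emph{Uniqueness of weighted Sobolev spaces with weakly differentiable
weights},
arXiv:1110.2888.

\bibitem{TV}
S.~Treil and A.~Volberg,
\emph{Wavelets and the angle between past and future},
J. Funct. Anal. \textbf{143} (1997), 269--308.

\bibitem{Tu}
B.~O. Turesson,
\emph{Nonlinear Potential Theory and Weighted Sobolev Spaces},
Lecture Notes in Mathematics 1736, Springer, Berlin, 2000.

\bibitem{V}
A.~Volberg,
\emph{Matrix $A_p$ weights via $S$-functions},
J. Amer. Math. Soc. \textbf{10} (1997), 445--466.

\end{thebibliography}

\end{document}
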